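\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title[Canonical modifications of threefold hypersurfaces]{The canonical
modifications of three-dimensional log-canonical hypersurface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We determine the canonical modification of every isolated, non-canonical,
log-canonical hypersurface singularity in $\bC^4$, without any non-degeneracy
assumption. Either it is a weighted blow-up of the hypersurface with one of the
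95 K3 weights, or the singularity has one of nine explicit types and the
modification is a weighted blow-up in $\bC^5$. All nine types occur, and they
are exactly the counterexamples to the Reid--Watanabe conjecture. In
particular, hypersurface simple K3 singularities have exactly $95+6$ weight
systems.

\setcounter{section}{-1}
\section{Introduction}

\begin{say}
We work over $\bC$. Let $(X,0)\subset(\bC^4,0)$ be an isolated hypersurface
singularity which is log-canonical (lc) but not canonical. Its canonical
modification is the projective birational morphism $Y\to X$ for which $Y$ is
canonical and $K_Y$ is relatively ample. Let $F^k\subset\cO_{X,0}$ consist of
the functions of order at least $k$ along every divisor of discrepancy $-1$.
Then $Y=\operatorname{Proj}\bigoplus F^k$. We put
$$G(X)=\bigoplus F^k/F^{k+1},\qquad \gamma_k(X)=\dim\cO_{X,0}/F^k.$$
A weight on some coordinates of $\bC^4$ is a \emph{canonical weight} if the
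weighted blow-up of $X$ is $Y$. The following conjecture is recorded in
\cite{I}.
\end{say}

\begin{conj}[Reid--Watanabe]\label{RW}
Every such $X$ has a canonical weight in suitable coordinates.
\end{conj}

Watanabe also expected the weight to be one of the 95 weights of \cite{Y}.
Ishii \cite{I} proved that, for a non-degenerate equation in fixed coordinates,
a weight is canonical if and only if it is absolutely minimal in the essential
cone. She also gave a counterexample to Conjecture \ref{RW}, of multiplicity
three.

More is known when there is just one divisor of discrepancy $-1$, that is, for
simple K3 singularities. Tomari settled the case where $(1,1,1,1)$ is interior
to a facet of the Newton boundary \cite{T1}, and later all double points
\cite{T2}. Ishii and Tomari \cite{IT} showed that a non-rational singularity
can look canonical from its Newton boundary in every coordinate system, and
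that the 95 types do not exhaust the hypersurface simple K3 singularities.
Non-degenerate singularities of Hodge type $(0,1)$ were studied in
\cite{Kan} and \cite{F}.

\begin{say}\label{table}
We treat all equations and all coordinate systems. By Theorem \ref{main},
either $X$ has a canonical weight, which is then one of the 95, or it appears
in the table below. In the latter case one adds a fifth coordinate $u$ to
suitable coordinates $x,y,z,t$. Then $Y$ is the weighted blow-up of
$X\subset\bC^5$, and $G(X)$ is a complete intersection of the given degrees.
Here $\psi\in(x^2)$.
$$
\begin{array}{c|c|c|c}
\text{type}&u&\text{weights of }x,y,z,t,u&\text{degrees}\\ \hline
B_1&yt-z^2+\psi(x)&2,1,1,1,3&2,6\\
B_2&yt-z^2+\psi(x)&4,3,2,1,6&4,12\\
B_3&yt-z^2+\psi(x)&6,5,3,1,9&6,18\\
B_4&yt-z^2+\psi(x)&6,4,3,2,9&6,18\\
B_5&yt-z^2+\psi(x)&8,5,4,3,12&8,24\\
B_6&yt-z^2+\psi(x)&10,6,5,4,15&10,30\\ \hline
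C_1&zt&2,1,1,1,3&2,6\\
C_2&zt&5,2,1,1,3&2,10\\
C_3&zt&4,3,2,2,5&4,12
\end{array}
$$
Ishii's example has type $C_1$, and the simple K3 singularities outside the 95
types are of type $B$. Type $C_2$ shows that Conjecture \ref{RW} fails even for
double points.

In \S1 we express the problem in terms of valuations. In \S2 we describe the
minimal lc places, choosing extremal coordinates in the spirit of
Varchenko \cite{V}. In \S3 we show, by induction along Reid's crepant blow-ups
\cite{R}, that there is only one minimal place except in three cases. The main
theorem is proved in \S4, and all nine types are realized in \S5.
\end{say}

\section{Log-canonical places and weights}

\begin{say}\label{notation}
Let $\m$ be the maximal ideal of $\cO=\cO_{\bC^n,0}$. We say that $f\in\m$ is lc
if the pair $(\bC^n,\{f=0\})$ is. Fix such an $f$. A \emph{valuation} is a
positive rational multiple of a divisorial valuation centred at $0$. Let $A(v)$
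be its log discrepancy over $\bC^n$, and put $a(v)=A(v)-v(f)\ge0$. Let
$$L=L(f)=\{v\mid v\text{ is integer valued and }a(v)=0\}.$$
We write $v\ge v'$, and say that $v$ \emph{dominates} $v'$, if $v(h)\ge v'(h)$
for all $h\in\cO$.

A \emph{weight} $w$ is a vector of positive rational numbers attached to some
coordinates $x_i$. We identify it with its monomial valuation. Thus
$A(w)=|w|=\sum w_i$, and $v\ge w$ means $v(x_i)\ge w_i$ for all $i$. Homogeneous
coordinate changes preserve $w$. Only finite jets of the coordinates matter. The
initial form of $f$ is $f_w$, and its part of ordinary degree $k$ is $f^{(k)}$.
Non-zero coefficients are often suppressed.

A monomial is \emph{low} at $w$ if its weight is less than $|w|$. Following
\cite{I}, we call $w$ \emph{essential} if $a(w)=0$, that is, if no monomial of
$f$ is low. A monomial with exponent $m+(1,\dots,1)$ is low when $w\cdot m<0$,
and all $m_i\ge-1$. Therefore
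\begin{equation}\label{round}
w\text{ essential and }\textstyle\sum(\lceil w_i\rceil-w_i)<1
\quad\Longrightarrow\quad\lceil w\rceil\text{ essential}.
\end{equation}
For $v\ge w$, let $Z(v,w)\subset\bC^n$ be the irreducible cone defined by the
$w$-homogeneous polynomials $h$ with $v(h)>w(h)$.
\end{say}

\begin{lem}\label{centre}
Suppose that $a(v)=0$, $v\ge w$ and $Z=Z(v,w)\ne\{0\}$.

{\rm(i)} If $a(w)>0$, then $f_w$ is not lc along $Z$.

{\rm(ii)} If $a(w)=0$, then $f_w$ is lc, and $Z$ is $\bC^n$ or an lc centre of
$f_w$.
\end{lem}

\begin{proof}
Rescale so that $w$ is integral, and regard the weighted blow-up as a smooth
stack with exceptional divisor $D=\bP(w)$. Let $X'$ be the proper transform of
$\{f=0\}$, so that $X'|_D=\{f_w=0\}$. The crepant pull-back of $\{f=0\}$ is
$X'+(1-a(w))D$. Hence $v$, whose centre is $\bP(Z)$, has log discrepancy
$-a(w)$ for $X'+D$. Apply adjunction and its inversion \cite{Kaw}. In (ii) the
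cone is lc at its vertex too, because $\deg f_w=|w|$.
\end{proof}

We often use (i) as follows: if $a(v)=0$, $v\ge w$, $a(w)>0$ and $f_w$ is lc
outside $\{x_i=0\}$, then $v(x_i)>w_i$.

\begin{lem}\label{point}
Let $g(x,y,z,t)$ be $w$-homogeneous, with $w_t=1$, and put $F=g(x,y,z,1)$.
Suppose that the $t$-axis is an lc centre of $g$, or that $g$ is not lc along
it. Then either $\ord F\ge3$, or $F^{(2)}$ is the square of a linear form modulo
which $F^{(3)}$ is a cube or zero. After a homogeneous change of $x,y,z$
preserving the axis, and a permutation of them, one of the following holds.

{\rm(a)} $\delta(F)\ge|\delta|$ for $\delta=(1,1,1)$, $(2,1,1)$ or $(3,2,1)$.

{\rm(b)} The $(6,4,3)$-initial form of $F$ is $(x-z^2)^2+y^3$, and it comes from
terms $t^e(xt^j-z^2)^2+t^{e'}y^3$ of $g$ with $j\ge1$. With $a=|w|-\deg g$,
\begin{equation}\label{special}
w_z=3(a+j-1)+2e+e',\quad w_y=w_z+a+j-1+e,\quad w_x=2w_z-j.
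\end{equation}
\end{lem}

\begin{proof}
Some divisor centred at $0\in\bC^3$ has log discrepancy at most $0$ for $F$. So
$F$ is singular and is not Du Val, $A_\infty$ or $D_\infty$. This gives the
first assertion. Each of the two linear forms in it homogenizes to
$\sum c_\xi t^{k_\xi}\xi$, where some term has $k_\xi=0$. They can therefore be
taken as coordinates $x$ and $y$.

If (a) fails for the first two vectors, the $(6,4,3)$-initial form is
$x^2-2\lambda xz^2+\lambda'z^4+y^3$. Here $\lambda'=\lambda^2$, as $F$ is not
$E_6$. If $\lambda\ne0$, then $j=2w_z-w_x$ is an integer. For $j\ge1$ we have
(b), and \eqref{special} follows by comparing degrees. For $j\le0$ a homogeneous
change makes $\lambda=0$. Then $yz^3$ and $z^5$ are absent, as $F$ is not $E_7$
or $E_8$, and (a) holds for $(3,2,1)$.
\end{proof}

The next proposition is a valuative form of \cite[Corollary 2.9]{I}.

\begin{prop}\label{criterion}
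Let $X=\{f_1=\dots=f_k=0\}\subset\bC^n$ be a normal, isolated, non-canonical
complete intersection singularity, with $f_1\cdots f_k$ lc. Let $w$ be an
integral weight with $\sum w(f_j)\ge|w|$. Suppose that $\ord_E(x_i)\ge w_i$ for
all $i$ and all divisors $E$ over $X$ of discrepancy $-1$. Then the $w$-blow-up
is the canonical modification, and
$$G(X)=\bC[x_1,\dots,x_n]/((f_1)_w,\dots,(f_k)_w).$$
Conversely, for $k=1$ every canonical weight satisfies these hypotheses.
\end{prop}

\begin{proof}
On the stack blow-up, the Cartier divisors $X'_1,\dots,X'_k,D$ form an lc
boundary. Their intersections thus have the expected dimension and are reduced.
So the $(f_j)_w$ define a reduced complete intersection, and
$\mathcal Y=\bigcap X'_j$ is normal. The pair $(\mathcal Y,D)$ is crepant over
$X$.

For a divisor $E$ over $0\in X$ we have $\ord_E(D)=\min_i\ord_E(x_i)/w_i$. If
$E$ is an exceptional component of the coarse space $Y$, this number is the
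reciprocal of the order of the generic stabilizer. By hypothesis that
stabilizer is trivial. Hence $K_Y=-D|_Y$ is ample, and the log discrepancies
satisfy
$$A_Y(E)=A_X(E)+\min_i\ord_E(x_i)/w_i.$$
As $A_X(E)$ is a non-negative integer, $Y$ is canonical. The $w$-filtration of
$\cO_{X,0}$ is contained in $F^\bullet$. They are equal because a non-zero
element of the reduced graded ring is non-zero on some exceptional component.

A canonical weight is essential and absolutely minimal by
\cite[Corollary 2.9]{I}. By \eqref{round}, no $n-1$ of its entries have a common
factor. So the stabilizers above are trivial, and the displayed formula gives
the converse.
\end{proof}

\section{The minimal places}

\begin{say}\label{conic}
In \S\S2--3, $f$ is any lc germ on $\bC^4$ with $L\neq\emptyset$. Its
singularity need not be isolated. Put $q=yt-z^2$. We say that $f$ is of
\emph{conic type} if, in some coordinates, its $(4/3,1,1,1)$-initial form is
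$$x^3+q^2+y^3(\lambda y+\lambda'z),\qquad\lambda,\lambda'\in\bC.$$

A \emph{conic datum} consists of coordinates, a function $u=q+\psi(x)$ with
$\psi\in(x^2)$, an expression $f=\tilde f(x,y,z,t,u)$, and a weight
$$\nu=(2\mu,\alpha,c,\beta,3\mu),\qquad c=(\alpha+\beta)/2,\quad3\mu>2c,$$
such that $\tilde f_\nu$ contains $u^2$ and $x^3$. The equation
$\Phi=q+\psi-u$ of $\bC^4\subset\bC^5$ has the irreducible initial form $q$. So
$\nu$ induces a valuation of $\cO$, with $A(\nu)=5\mu+c$ and $a(\nu)=c-\mu$. If
$\mu=c$ and $\alpha,\beta,c\in\bZ$, we call it a \emph{conic element} of $L$.

In the next three proofs we optimize over all coordinate systems, among weights
that are bounded below and dominated by given valuations. An optimum exists and
can be taken rational. Indeed the weights are bounded above, because
$\sum v(x_i)\le A(v)$. So only finitely many monomials and finitely many values
of $v$ matter, and the admissible weights form a finite union of compact
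rational polytopes.
\end{say}

\begin{prop}\label{rational}
Suppose that $f$ is not of conic type. Then every $v\in L$ dominates an
essential weight whose entries are all at least $v(\m)$.
\end{prop}

\begin{proof}
Rescale so that $v(\m)=1$. Among all weights with $1\le w_\xi\le v(\xi)$,
minimize $a(w)$ and then maximize $|w|$. Suppose that $a=a(w)>0$. We show that
$f$ is of conic type.

Put $g=f_w$ and $d=\deg g$. The cone $Z=Z(v,w)\ne\{0\}$ lies in the non-lc locus
$\Sigma$ of $g$. Call a coordinate $\xi$ \emph{tight} if $w_\xi=v(\xi)$, that
is, if it does not vanish on $Z$. Moving $w$ slightly towards $w'$, or in the
direction $\delta$, we find in any homogeneous coordinates:
\begin{itemize}
\item[(M1)] $|w'|-w'(g)\ge a$ whenever all $w'_\xi\ge1$ and $w'_\xi\le w_\xi$
for tight $\xi$;
\item[(M2)] no non-zero $\delta\ge0$ supported on the non-tight coordinates
satisfies $\delta(g)\ge|\delta|$.
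\end{itemize}
Taking $w'=(1,1,1,1)$ gives $\ord g\le3$. If $g$ had a multiple factor, that
factor would be a coordinate defining $\Sigma$, contrary to (M2). So
$\dim\Sigma\le2$.

\smallskip
\emph{Step 1. If $\ord g=3$, then $g$ has $(2,1,1,1)$-order at most $4$ in all
homogeneous coordinates.}
Otherwise (M1) shows that $x$ is tight and $w_x<2$. Write $g=x^2P+xQ+R$, with
$Q,R\in\bC[y,z,t]$ of orders at least $3$ and $5$. If $P$ contains one of
$y,z,t$ linearly, say $y$, then $\partial g/\partial y$ has degree $2w_x<4$. It
is therefore a constant times $x^2$. It vanishes on $Z$, which contradicts the
tightness of $x$. So $P$ contains $x$. As $g$ is reduced, $Q$ or $R$ is
non-zero, whence $w_x\ge3/2$. Now $w'=(3/2,1,1,1)$ violates (M1).

\smallskip
\emph{Step 2. The two-dimensional part of $\Sigma$ has multiplicity at most $2$,
and at most $1$ if $\ord g=2$.}
If $\ord g=2$, write $g=x^2+R(y,z,t)$. Then $\ord R\le5$, since otherwise
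$w_x\ge3$ and $(3,1,1,1)$ violates (M1). Together with Step 1, this shows that
the section of $g$ by a general plane through $0$ is $A_k$ with $k\le4$, or
$D_4$, $D_5$ or $E_6$. A general small translate of the plane meets $\Sigma$ in
as many points as the multiplicity. At each of them the section is not lc, so
has Milnor number at least $2$. The Dynkin diagrams of the singularities of a
nearby fibre together form a full subdiagram of the original one. There is no
$2A_2$ in $A_4$, and no $3A_2$ in $D_4$, $D_5$ or $E_6$.

\smallskip
Let $W$ be a component of $\Sigma$ containing $Z$. It is not a smooth surface,
for then we could take $W=\{x=y=0\}$ and $\delta=(1,1,0,0)$ in (M2). So $W$ is a
curve, or it is the only surface in $\Sigma$ and has multiplicity two.

Let $\mathcal J$ be the multiplier ideal of $(1-\epsilon)\{g=0\}$ on the stack
$\bP(w)$, with the grading made integral. Its cosupport is $\bP(\Sigma)$. As
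$d<|w|$, Nadel vanishing gives $H^1(\mathcal J(k))=0$ for $k\ge0$. Now $\bP(W)$
is an isolated point of $V(\mathcal J)$, or its ideal in $V(\mathcal J)$ has
finite support. In both cases the coordinate ring of $W$ equals
$\bigoplus_{k\ge0}H^0(\cO_{\bP(W)}(k))$. Thus $W$ is a smooth curve or a
Cohen--Macaulay surface.

\smallskip
\emph{Step 3. $W$ is a surface.}
Being Cohen--Macaulay of multiplicity two, it has the form $\{x=h=0\}$, with
$h(y,z,t)$ irreducible of order two. Along $W$, the form $g$ is singular and its
Hessian has rank at most one. Hence
$$g=Px^2+2Qxh+Rh^2,\qquad PR-Q^2\in(x,h).$$
By Step 2, $\ord g=3$. If $R(0)=0$, then $Q(0)=0$, contrary to Step 1. So $R$ is
a constant, and after replacing $h$ by $h+Qx/R$ we have $g=h^2+Px^2$ with
$P\in(x,h)$. By order and homogeneity, $g=h^2+x^3$.

Put $\kappa=\deg h\ge2$. Then $w_x=2\kappa/3$ and $a=w_y+w_z+w_t-4\kappa/3$.
Also $a\le1/3$, by (M1) for $(4/3,1,1,1)$. Consider the rank of the quadratic
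part of $h|_{x=0}$.

If it is two, we may take $h|_{x=0}=yz+t^k$ with $k\ge3$. This gives $a\le0$,
which is false.

If it is one, take $h|_{x=0}=y^2+h'(z,t)$ with $h'\neq0$, $\ord h'\ge3$ and
$w_t\le w_z$. Then $w_t\le\kappa/3$, and $a>0$ forces $w_z>\kappa/2$. So
$w_x,w_y,w_z>1$, and the monomials of $h$ other than $y^2$ are powers of $t$
times $1,x,y$ or $z$. Then $w-\epsilon(4,3,6,0)$ violates (M1).

Hence the rank is three. Then $w_y+w_z+w_t=3\kappa/2$ and $a=\kappa/6$. So
$\kappa=2$ and $w=(4/3,1,1,1)$, and $f$ is of conic type.

\smallskip
\emph{Step 4. $W$ is a curve.}
Then $Z=W$, and we take it as the $t$-axis. Here $w_t=1$, since $t$ is the only
tight coordinate. By (M2) we are in case (b) of Lemma \ref{point}.

Suppose that $w_z>1$. By \eqref{special}, each of $w_z$, $w_y-w_z$, $w_x-w_z$
exceeds $e$. As $d=4w_z+e$, the only monomial of $F$ of degree at least four is
$z^4$. Thus
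$$F=(x-z^2)^2+\lambda xyz+\lambda'x^2z+C(x,y),$$
where $C$ is a cubic form containing $y^3$. As $F$ is not $E_7$ or $E_8$, we
have $\lambda=\lambda'=0$. As $F$ is not lc, $C$ is a cube. But then $F$ is
non-lc along a curve through $0$, and $W$ is not a component of $\Sigma$.

Hence $w_z=1$, and \eqref{special} gives $w=(1,4/3,1,1)$. So $F-y^3$ is a
quartic in $x,z$ with $(2,1)$-initial form $(x-z^2)^2$. This quartic is not
$A_4$ or $A_5$, because $F$ is not lc. Its terms of weights $5$ and $6$ can thus
be absorbed in the square:
$$F=y^3+(x-z^2+\lambda_1xz+\lambda_2x^2)^2+x^3(\lambda x+\lambda'z).$$
Again $f$ is of conic type.
\end{proof}

\begin{prop}\label{integral}
Let $S\subset L$ have one or two elements, which dominate a common essential
weight. Then they dominate a common essential weight $w$ such that either

{\rm(i)} $w$ is integral, or

{\rm(ii)} $S$ has two elements, their cones $Z(v,w)$ are the $z$-axis and the
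$t$-axis, and $f_w\notin(x,y)^2$.
\end{prop}

\begin{proof}
Maximize $|w|$ among the common essential weights whose entries are at least the
smallest entry of the given one. Put $Z=\bigcup_{v\in S}Z(v,w)$. Choose
homogeneous coordinates so that the ideal of $Z$ is generated by some
coordinates and by polynomials of order at least two in the others. Call the
latter coordinates tight. Their weights are values of elements of $S$, hence
integers. By maximality there is a tight coordinate, and (M2) holds for $g=f_w$.

If all four coordinates are tight, (i) holds. If only $x$ is not tight, then
$x\nmid f_w$ by (M2). So $|w|$ is an integer and (i) holds. If only $t$ is
tight, we are in Lemma \ref{point}(b) with $a=0$. By \eqref{special}, $w/w_t$ is
integral, so (i) holds.

Finally let exactly $z,t$ be tight. By (M2), $f_w\notin(x,y)^2$, so the plane
$x=y=0$ is not an lc centre. Hence $Z$ is a singular curve in this plane. A
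union of lc centres is seminormal \cite{A}, so $Z$ is a node. Taking its
branches as axes gives (ii).
\end{proof}

\begin{prop}\label{tate}
If $f$ is of conic type, every $v\in L$ dominates a conic element with
$\alpha,\beta\ge v(\m)$.
\end{prop}

\begin{proof}
We run a version of Tate's algorithm over the cone $q=0$. Put $v'=v/v(\m)$.
Lemma \ref{centre}, applied to $(\rho,1,1,1)$ for $\rho\le4/3$, gives
$v'(x)>4/3$ and $v'(q)>2$. If $(\lambda,\lambda')\ne0$, it also gives
$v'(y),v'(z)>1$. So $v'$ dominates a conic datum with
$(\alpha,\beta)=(1+2\epsilon,1)$ and $\mu$ slightly larger than $2c/3$. Here
$\epsilon=0$ if $(\lambda,\lambda')=0$, and otherwise $\epsilon>0$ is small.
Multiply this datum by $v(\m)$. Among the data dominated by $v$, with
$\alpha,\beta\ge v(\m)$ and with $3\mu-2c$ at least its present value, maximize
$\mu$.

Write $(y,z,t)=(s_1^2,s_1s_2,s_2^2)$ on the cone. Completing the square and the
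cube, and replacing multiples of $q$ by multiples of $u-\psi$, we may assume
$$\tilde f_\nu=u^2+x^3+P_4x+P_6.$$
Here $P_k$ has degree $k\mu$, and its monomials correspond bijectively to those
of an even polynomial in $s_1,s_2$. The new $u$ is $q$ plus terms of higher
weight. The usual proof of the Morse lemma with parameter $x$ restores the form
$q+\psi(x)$, changing $y,z,t$ only by terms of higher weight. So we still have a
datum dominated by $v$.

Extend $v$ to $\bC^5$ by giving $\Phi$ a large weight, and apply Lemma
\ref{centre} to $\Phi\tilde f$. The cone $Z(v,\nu)$ lies in $q=0$. It is not
$\{0\}$, since otherwise $\nu$ could be scaled up. Let $Z$ be a component of its
inverse image in the space of $(x,u,s_1,s_2)$. By adjunction and its inversion,
$\tilde f_\nu$ is not lc along $Z$ if $\mu<c$, and has $Z$ as an lc centre (or
$Z$ is the whole space) if $\mu=c$. In particular $Z\not\subset\{s_1=s_2=0\}$.

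If $P_4=P_6=0$, then $\mu<c$ and $Z\subset\{x=u=0\}$, so $\mu$ can be increased.
Hence $(P_4,P_6)\ne0$.

Suppose that $Z$ lies over an irreducible curve $h(s_1,s_2)=0$. The transversal
singularity is not Du Val, $A_\infty$ or $D_\infty$. So $x=u=0$ on $Z$, and
$h^k\mid P_k$ for $k=4,6$. Thus $\deg h\le\mu\le c=\deg s_1s_2$, and up to
symmetry $h=s_1+\lambda s_2^l$. If $\lambda\ne0$, then $l$ is odd, for otherwise
the same degree bound would apply to $h(s)h(-s)$. So $s_1\mapsto h$ comes from a
homogeneous change of $y,z,t$ preserving $q$, and we may take $h=s_1$. Now
$x,y,z,u$ vanish on $Z$, and we can add $(2\epsilon,0,\epsilon)$ to
$(\alpha,\beta,\mu)$. This contradicts maximality.

So $Z$ dominates the $(s_1,s_2)$-plane. The general fibre of $\tilde f_\nu=0$ is
at worst nodal, so $\mu=c$. Finally $\alpha,c,\beta$ are the values of $v$ on
$y,z,t$, so they are integers.
\end{proof}

\begin{cor}\label{minimal}
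Every element of $L$ dominates a minimal one. The minimal elements are conic if
$f$ is of conic type, and monomial otherwise.
\end{cor}

\begin{proof}
Every element dominates one of the stated kind, by Propositions
\ref{rational}--\ref{tate}. In a descending chain of these, $A(v)=v(f)$ is
bounded, so only finitely many weight vectors occur. Comparable elements with
the same weight vector are equal, because their valuation ideals have the same
colengths.
\end{proof}

\section{Comparison of the minimal places}

\begin{say}\label{shapes}
Call $v$ \emph{wide} if the image of $\{h\mid v(h)>v(\m)\}$ in $\m/\m^2$ has
codimension at least two. We say that $f$ has \emph{shape} $H_i$ if, in some
coordinates, the weight $p$ below is essential, the binary form
$\varphi=f_p(0,0,z,t)$ is non-zero, and the last column holds for a non-zero
linear form $\ell$.
$$
\begin{array}{c|c|c|l}
&p&\deg\varphi&\\ \hline
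H_1&(7,3,2,2)&7&f=x^2+g(y,z,t),\quad g^{(5)}=y^4\ell\\
H_2&(5,3,2,2)&6&f^{(3)}=x^2\ell,\quad\ell\notin\langle x,y\rangle,\quad
f^{(4)}\equiv y^4\bmod x\\
H_3&(5,4,3,3)&5&f^{(3)}=x^3,\quad f^{(4)}\equiv y^3\ell(y,z,t)\bmod x
\end{array}
$$
None of these is of conic type. We say that $f$ is in \emph{case} $C_i$ if, in
some coordinates, it is as follows and $L$ has exactly the two minimal elements
shown.
$$
\begin{array}{c|l|l}
C_1&f^{(3)}=x^3,\quad f^{(4)}\equiv z^2t^2\bmod x&(2,1,2,1),\ (2,1,1,2)\\
C_2&\text{shape }H_1\text{ with }\ell=y&(5,2,2,1),\ (5,2,1,2)\\
C_3&\text{shape }H_3\text{ with }\ell=y&(4,3,3,2),\ (4,3,2,3)
\end{array}
$$

A monomial valuation stays monomial when a linear form replaces the variable of
least weight occurring in it. So its coordinates can be \emph{aligned} with any
given ones: they can be chosen to define the same flag
$\langle x\rangle\subset\langle x,y\rangle\subset\langle x,y,z\rangle$ in
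$\m/\m^2$.
\end{say}

\begin{lem}\label{wide}
Suppose that $f$ is not of conic type and that $L$ has a wide element. Then $L$
contains a weight $(b,b',1,1)$, or $f$ has one of the three shapes.
\end{lem}

\begin{proof}
By Proposition \ref{rational} there is an essential weight $(w_x,w_y,1,1)$ with
$w_x,w_y\ge1$. Suppose that no integral weight of this form is essential. Let
$i\ge j\ge1$ be the integer parts of $w_x,w_y$. By \eqref{round}, neither entry
is an integer, and $w_x+w_y\le i+j+1$.

Raise both entries equally until $w_x+w_y=i+j+1$. The weight stays essential:
monomials of degree at least two in $x,y$ do not become low, and the others
impose integral upper bounds on $w_x$, $w_y$ or $w_x+w_y$. Some monomial of $f$
is low at $(i+1,j+1,1,1)$. It must be a monomial in $z,t$ of degree $d=i+j+3$,
which will give $\varphi\ne0$. The essential weights on the segment from
$(i,j+1,1,1)$ to $(i+1,j,1,1)$ form a closed interval $I$ in its interior.

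Suppose that $I$ contains the midpoint. A monomial of $f$ which is low at
$(i,j,1,1)$ has degree at least four in $x,y$, so $4j\le i+j+1$. One which is
low at $(i,j+1,1,1)$ is divisible by $x^2$, so $2i\le i+j+2$. Hence $j=1$ and
$i\in\{2,3\}$. The second monomial is $x^2$ if $i=3$, and $x^2z$ or $x^2t$ if
$i=2$. Twice the midpoint is the weight $p$ of $H_1$ or $H_2$.

Otherwise we may assume $w_x>w_y$ on $I$. At the end of $I$ with least $w_x$, the
form $f_w$ has a monomial whose exponents of $x$ and $y$ differ by some $k>0$.
Then $kw_x\in\bZ$, so $k\ge3$ and $3w_x\le d<2w_x+2$. Thus $i=j=1$, the monomial
is $x^3$, and $3w=(5,4,3,3)$.

The last column of the table now follows from the fact that $p$ is essential,
after completing the square in $H_1$. The forms $g^{(5)}$ and $f^{(4)}\bmod x$
are non-zero because $(3,1,1,1)$ and $(2,1,1,1)$ are not essential.
\end{proof}

\begin{lem}\label{caseone}
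Suppose that $f$ is not of conic type and that $L$ contains a weight
$(b,b',1,1)$. Then $L$ has a least element, or $f$ is in case $C_1$.
\end{lem}

\begin{proof}
Let $v_1$ be a minimal element below that weight, and let $v_2$ be another
minimal element. Both dominate a small multiple of $v_1$. So we obtain $w$ as in
Proposition \ref{integral}(ii). Put $\sigma=w_z+w_t\in\bZ$ and $N=w_x+w_y$.

At least two coordinates have $v_1$-value $1$, but $z$ and $t$ do not both. So we
may assume $w_y<v_1(y)=1$. Raise $w_y$ as far as the weight stays essential. It
stops below $1$: otherwise raising $w_x$ to $\lceil w_x\rceil$ would give, by
\eqref{round}, an element of $L$ below $v_1$ and $v_2$. Thus $y\nmid f_w$. (For
the maximal $w$ used in Proposition \ref{integral}, no raising is possible, so
$w$ is unchanged.)

We claim that $\varphi=f_w(0,0,z,t)\ne0$. If not, $f_w$ has a term $x\gamma$ or
$y\gamma$, with $\gamma$ a monomial in $z,t$. The first gives $w_y\in\bZ$. The
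second gives $w_x\in\bZ$, and then $y\nmid f_w$ gives $w_y\in\bZ$. This proves
the claim. As $f_w$ is singular along both axes, $\varphi=z^2t^2\varphi'$. So $N$
is an integer and $N-\sigma=\deg\varphi'\ge0$.

The integral weight $(N-1,1,w_z,w_t)$ lies below $v_1$ and $v_2$, so it is not
essential. Move $w$ towards it as far as $w$ stays essential. The two cones are
unchanged. Now $f_w$ has a monomial $x^ky^l\gamma$ with $k>l$ and
$(k-l)w_x\in\bZ$, so $k-l\ge2$.

If $k=2$, then $w_x=N-1/2$ and $\deg\gamma\varphi'=1$. So $\gamma\varphi'$ is
non-zero on one of the axes. There the Hessian has rank at least two, contrary
to Lemma \ref{point}. Hence $k\ge3$, and $3(N-1)<N+\sigma\le2N$. This forces
$w=(4/3,2/3,1,1)$, $f^{(3)}=x^3$ and $f^{(4)}\equiv z^2t^2\bmod x$.

Let $v\in\{v_1,v_2\}$ be the element with $v(t)=1<v(z)$. Align its coordinates
with $x,z,t$, in this order. Then $w$ is still monomial. The monomials $x^3$ and
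$z^2t^2$ give
$$2v_x\ge v_y+v_z+1,\qquad v_z+1\ge v_x+v_y,$$
so $v_x\ge2v_y$ and $|v|\ge6v_y$. A monomial which is low at $(2,1,2,1)$ but not
at $w$ divides $xyt^2$, $xt^3$, $zt^3$ or $y^kt^{5-k}$ with $k\le3$. All of these
are low at $v$. So $(2,1,2,1)$ is essential, and it equals $v$. Symmetrically the
other element is $(2,1,1,2)$.

These two valuations depend only on the subspaces $\langle x,z\rangle$ and
$\langle x,t\rangle$ of $\m/\m^2$. By Lemma \ref{centre} for $(\rho,1,1,1)$,
$\rho\le4/3$, every element of $L$ dominates one of them.
\end{proof}

\begin{lem}\label{local}
Let $f$ have shape $H_i$, put $r=p_t$, and let $v\ne p$ be minimal in $L$. Then,
in suitable coordinates exhibiting the shape, $v(t)<r$ and
$v(x),v(y),v(z)>v(t)$. Moreover $L$ contains one of the following two weights,
with the stated consequence for $\varphi$.
$$
\begin{array}{c|l|l}
H_1&(5,2,2,1),\quad z^3\mid\varphi&(6,3,2,1),\quad z^5\mid\varphi\\
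H_2&(3,2,2,1),\quad z^2\mid\varphi,\quad\ell\in\langle x,y,z\rangle
&(5,3,2,1),\quad z^5\mid\varphi\\
H_3&(4,3,3,2),\quad z^2\mid\varphi,\quad\ell\in\langle y,z\rangle
&(5,4,3,2),\quad z^4\mid\varphi
\end{array}
$$
If the first alternative holds for $H_1$, or for $H_3$ with $v(t)=2$, then $v$ is
that weight. For $H_3$ with $\ell=y$, $z^4\nmid\varphi$ and $v(t)=1$, we have
$v=(3,2,2,1)$ and $z^3\mid\varphi$.
\end{lem}

\begin{proof}
Let $\rho_0=5/2,\ 3/2,\ 4/3$ for the three shapes. For $1\le\rho<\rho_0$, the
$(\rho,1,1,1)$-initial form is lc outside $x=0$. For $\rho=\rho_0$ it is singular
only along $x=y=0$. By Lemma \ref{centre}, $v(x),v(y)>v(\m)$.

Put $k=\min(v(\m),r)$. Then $v(y)\ge kp_y/r$. For $k\le\rho<kp_x/r$, the
$(\rho,kp_y/r,k,k)$-initial form is lc outside $x=0$. Hence $v\ge(k/r)p$. So
$k<r$, and the inequalities for $x$ and $y$ are strict by integrality. Raising
these two entries slightly gives the initial form $\varphi$. By Lemma
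\ref{centre}, a linear change of $z,t$ makes $v(z)>v(t)=k$.

The conditions on $\varphi$ and $\ell$ in the table hold whenever the weight is
essential. So it remains to find the weights.

\smallskip
\emph{Shape $H_1$.}
Let $v$ be monomial in $\xi_1,\dots,\xi_4$. The only possible quadratic monomial
of $f$ is a square, say $\xi_1^2$. We have $2v(\xi_1)=|v|$, since otherwise
$v(\xi_1)$ could be lowered by one. As $x$ lies in the Jacobian ideal,
$v(x)\ge v(\xi_1)$. So we may take $\xi_1=x$, and take for the others functions
of $y,z,t$. Align them. Now both $p$ and $v$ are monomial.

By convexity $(\eta+3,\eta,2,1)$ is essential for some $\eta$. Monomials of $g$
of degree at least three in $y$ bound $\eta$ from below. Since $p$ is essential
and $g^{(5)}=y^4\ell$, the least $\eta$ is $2$, $5/2$ or $3$, and $5/2$ comes only
from $y^4t$. The upper bounds lie in $\frac12\bZ$. So $\eta=2$ or $3$ is allowed,
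unless $g$ contains $y^4t$ and some $z^it^{11-2i}$, where $i\le4$. In that case
$y^4t$ gives $v_y\ge v_z+1$. Then $z^it^{11-2i}$ has $v$-weight at most
$4v_z+3<|v|$, which is impossible. Finally $v\ge(5,2,2,1)$.

\smallskip
\emph{Shape $H_2$, with $\ell\in\langle x,y,z\rangle$.}
We have $v\ge w=(3,2,2,1)$. A monomial of $f$ which is low at $w$ is a power of
$t$ times $1,x,y,z,xy$ or $y^2$. If $a(w)>0$, then $f_w$ is non-lc at a point
with $t\ne0$, so it contains $y^2t^3$. Now apply Lemma \ref{point} to $f_p$, the
cone $Z(v,p/2)$ being the $t$-axis. The polynomial $F$ is even in $(x,y)$ and has
no term $x^2$. So $F^{(2)}=y^2$ and $F^{(3)}\equiv x^2z+\lambda z^3\bmod y$. This
is not a cube, a contradiction. Hence $w$ is essential.

\smallskip
\emph{Shape $H_2$, with $t$ occurring in $\ell$.}
Take aligned coordinates $\xi,y,z,t$ for $v$. Then $p$ is monomial in
$\xi+Q,y,z,t$ for some quadratic form $Q(z,t)$. The term $\xi^2t$ gives
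$v_\xi\ge v_y+v_z$. Equality holds, since otherwise $v_\xi$ could be lowered by
one. The terms $2\xi Q\,\ell(0,0,z,t)$ of $f$ give $v(Q)\ge v_y+v_z$. So $v$ is
also monomial in $x=\xi+Q,y,z,t$.

Put $\delta=v-(5,3,2,1)$. Then $\delta_x=\delta_y+\delta_z$, and $y^4$ gives
$\delta_y\ge\delta_z\ge0$. A monomial which is low at $(5,3,2,1)$ but not at $p$
is a power of $t$ times a divisor of $xy$, $xz$, $y^2z$, $yz^2$ or $z^4$. Each has
$\delta$-weight at most $|\delta|$, so it is low at $v$. Hence $(5,3,2,1)$ is
essential.

\smallskip
\emph{Shape $H_3$.}
In aligned coordinates both $p$ and $v$ are monomial. We have $v_t\le2$ and
$2v_x\ge v_y+v_z+v_t$, so $v_x\ge v_t+2$. The monomials which are low at
$(4,3,3,2)$ but not at $p$ are $y^3t$, $xyt^2$, $yt^4$, $zt^4$ and $t^5$. The last
four are low at $v$. So $(4,3,3,2)$ is essential if $y^3t$ is absent. It is
dominated by $v$ if $v_t=2$.

If $y^3t$ occurs, then $2v_y\ge v_x+v_z$, whence $v_y>v_z$ and $v_x\ge v_z+v_t$. A
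monomial which is low at $(5,4,3,2)$ but not at $p$ divides one of
$$xyt^2,\ z^3t^2,\ yzt^3,\ z^2t^3,\ xt^4,\ yt^4,\ zt^5,\ t^6.$$
The first two are low at $v$, and each of the others has $v$-weight at most that
of one of these two. So $(5,4,3,2)$ is essential.

For the last assertion put $\delta=v-(3,2,2,1)\ge0$. The monomials $x^3$, $y^4$,
and one of $z^2t^3$, $z^3t^2$, give
$$2\delta_x\ge\delta_y+\delta_z-1,\qquad3\delta_y\ge\delta_x+\delta_z,\qquad
2\delta_z\ge\delta_x+\delta_y.$$
For integers these imply $\delta_y\le\delta_x+\delta_z$ and
$\delta_z\le\delta_x+\delta_y$. A monomial which is low at $(3,2,2,1)$ but not at
$(4,3,3,2)$ is a power of $t$ times $x$, or times a monomial of degree at most
two in $y,z$. It has $\delta$-weight at most $|\delta|$, so it is low at $v$. Thus
$(3,2,2,1)$ is essential and equals $v$.
\end{proof}

\begin{thm}\label{least}
Either $L$ has a least element, or $f$ is in case $C_1$, $C_2$ or $C_3$.
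\end{thm}

\begin{proof}
Choose a minimal $v_0\in L$ with $A(v_0)$ as small as possible. We use induction
on $A(v_0)$. If $\ord f=4$, then $(1,1,1,1)$ is least. Otherwise, since a general
hyperplane section is not lc, we have one of Reid's three weights \cite{R}:
\begin{itemize}
\item $(1,1,1,1)$ if $\ord f=3$;
\item $(2,1,1,1)$ if $f=x^2+g(y,z,t)$ with $\ord g\ge4$;
\item $(3,2,1,1)$ if $f=x^2+y^3+yg_1(z,t)+g_2(z,t)$ with $\ord g_1\ge4$ and
$\ord g_2\ge6$.
\end{itemize}
Each has $a=1$, so its blow-up $V$, with the proper transform of $\{f=0\}$, is
crepant. By Lemma \ref{centre}, the centres of the elements of $L$ lie in $x=0$
in the second case, and in $x=y=0$ in the third. Thus they lie in the smooth
locus of $V$, and the centre of an element which is not wide is a closed point.

\smallskip
\emph{Claim. If all minimal elements have the same closed point $P$ as centre,
then $L$ has a least element.}

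Let $f'$ and $e$ be local equations at $P$ of the proper transform and of the
exceptional divisor. The elements of $L$ centred at $P$ form $L(f')$. The log
discrepancy of $v_0$ over $V$ is less than $A(v_0)$, so the theorem holds for
$f'$. If $L(f')$ has a least element, we are done. So let $f'$ be in case $C_i$,
in coordinates $x',y',z',t'$.

In an affine chart, $f'|_{e=0}$ is a non-zero polynomial of degree at most three,
or $x^2$ plus a polynomial of degree at most four in the other variables, or a
Weierstrass polynomial $x^2+y^3+\cdots$. In cases $C_1$ and $C_3$ it has order at
least three. It then equals its cubic part, which is a cube. In case $C_2$ it is
equivalent to a square plus a germ of order at least five in the other two
variables. For the listed polynomials this forces it to be a unit times a
square. In all cases the form $z'^2t'^2$, $y'^5$ or $y'^4$ must therefore vanish
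on the tangent space of $e=x'=0$.

In cases $C_2$ and $C_3$, the $p$-initial form of $e$ is thus $y'$. Then
$f'_p|_{y'=0}$, which is $x'^2+\varphi$ or $x'^3+\varphi$, would be a square or a
cube. This is false.

In case $C_1$ we may assume that $e$ has linear part $z'+\lambda x'$. So the two
minimal elements $v',v''$ of $L(f')$ have $v'(e)=1$ and $v''(e)=2$. Here
$\ord f=3$, and a coordinate $\xi$ of $\cO$ equals $e\xi'$ with $\ord_P\xi'\le1$.
The weights of $v'$ are at most $2$, so $v'(\xi)\le v''(\xi)$. Moreover $f$ is not
of conic type: its quartic would have a double point at $P$, and $f'^{(3)}$ could
not be the lowest form and a cube. By Corollary \ref{minimal}, $v'$ dominates a
monomial element of $L$. That element is then dominated by $v''$ also, hence by
all minimal elements. This proves the Claim.

\smallskip
The union of the centres on $V$ of the elements of $L$ is connected, because the
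minimal lc centres over $0$ are $\bP^1$-linked \cite[Theorem 4.40]{K}. So the Claim
applies if no element is wide. Assume now that $v\in L$ is wide.

Suppose that $f$ is of conic type. The conic element given by Proposition
\ref{tate} has $\alpha=\beta=v(\m)$, since $v$ is wide. So the conic element
$(2,1,1,1,3)$ lies in $L$. In its coordinates the $(4/3,1,1,1)$-initial form of
$f$ is $x^3+q^2$. By Lemma \ref{centre}, every element of $L$ has value at least
$2$ on $x$ and at least $3$ on $u$. So this conic element is least.

Otherwise, by Lemmas \ref{wide} and \ref{caseone}, we may assume that $f$ has
shape $H_i$, and that some minimal element differs from $p$. By Lemma \ref{local},
$p$ is then not minimal, and every minimal element is centred at a root of
$\varphi$ on the line $x=y=0$. If only one root occurs, the Claim applies.

Suppose that at least two roots occur. Compare the multiplicities in Lemma
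\ref{local} with $\deg\varphi$. Shape $H_2$ is impossible, as $\ell$ vanishes at
only one point of the line. For $H_1$ and $H_3$, exactly two roots occur, and the
first alternative holds at both. Then $\ell$ vanishes at both, so $\ell=y$. For
$H_1$ this is case $C_2$.

For $H_3$, suppose that a minimal element has $v(\m)=1$. It is $(3,2,2,1)$, and its
root is triple. The other root is then only double, so the minimal element there
is $(4,3,2,3)$. This dominates $(3,2,2,1)$, a contradiction. So we are in case
$C_3$.

In both cases the two weights are monomial in one coordinate system. Indeed, with
$x$ fixed in $H_1$, they depend only on the linear parts of the coordinates.
\end{proof}

\section{The weights of the canonical modifications}

\begin{lem}\label{ninetyfive}
A monomial minimal element $w$ of $L$ is one of the 95 weights.
\end{lem}

\begin{proof}
Clearly $w$ is primitive. By \cite[Proposition 2.1]{Y}, the 95 weights are those
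for which $(1,1,1,1)$ is interior to the three-dimensional convex hull of the
exponents of degree $|w|$.

We first show that some monomial $t^k$ or $t^k\xi$, with $\xi\in\{x,y,z\}$, has
degree $|w|$. Put $r=w_t$. For $0<l<r$, the weight
$$\lceil(1-l/r)w\rceil=(1-l/r)w+\delta,\qquad
\delta=(\{lw_x/r\},\{lw_y/r\},\{lw_z/r\},0),$$
is not essential, by minimality. By \eqref{round}, $|\delta|\ge1$. So the quotient
singularity $\frac1r(w_x,w_y,w_z)$ is canonical by the Reid--Tai criterion. If
$|\delta|=1$ and $\delta$ has three non-zero entries, the low monomial must be a
power of $t$ of degree $|w|$.

By \cite{II}, a canonical cyclic quotient is Gorenstein, or of type
$\frac1r(1,-1,b)$, or one of $\frac1{4k}(1,2k+1,-2)$ with $k\ge2$,
$\frac19(1,4,7)$, $\frac1{14}(1,9,11)$. The last three groups contain the elements
$\frac1{2k}(1,1,2k-2)$, $\frac13(1,1,1)$, $\frac17(1,2,4)$, so they are covered by
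the preceding paragraph. In the first two cases $r$ divides the sum of three or
of two of $w_x,w_y,w_z$. This proves the assertion, and it holds for each variable
in place of $t$.

Suppose that $(1,1,1,1)$ is not interior. Then some $\delta\notin\mathbb Rw$
satisfies $\delta(M)\ge|\delta|$ for all monomials $M$ of degree $|w|$. Adding a
multiple of $w$, we may assume $\delta\ge0$ and $\delta_t=0$. The monomial found
for $t$ is then not a power of $t$. Say it is $t^kx$. This forces
$\delta_y=\delta_z=0$, so $x$ divides every $M$.

The monomials found for $y,z,t$ now show that each of $w_y,w_z,w_t$ divides their
sum. So these weights are proportional to $(1,1,1)$, $(2,1,1)$ or $(3,2,1)$ in
some order. The smallest, say $w_t$, divides the other two. Since
$\frac1{w_t}(w_x,0,0)$ satisfies the Reid--Tai inequalities, $w_t=1$. But then
$t^{|w|}$ is not divisible by $x$, a contradiction.
\end{proof}

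\begin{lem}\label{six}
For a conic minimal element with $\alpha\ge\beta$, the pair $(\alpha,\beta)$ is one
of $(1,1)$, $(3,1)$, $(5,1)$, $(4,2)$, $(5,3)$, $(6,4)$.
\end{lem}

\begin{proof}
The pair is primitive in $\Lambda=\bZ(1,1)+\bZ(2,0)$, so it suffices to prove
$\alpha\le6$. A monomial of $\tilde f$, written as $x^mu^ns_1^is_2^j$, imposes on
conic elements the condition
$$(i-k)\alpha+(j-k)\beta\ge0,\qquad k=6-2m-3n,\quad i\equiv j\bmod2.$$
If $\alpha>\beta$, write $(\alpha,\beta)$ as the sum of its two Farey parents with
respect to the given basis of $\Lambda$. Let $\pi$ be the parent with the smaller
ratio $\alpha/\beta$. By minimality some condition fails at $\pi$. For that
condition, $(k-j,i-k)\in\Lambda$ equals $l\pi+l'(\alpha,\beta)$ with integers
$l\ge0$ and $l'\ge1$. Hence $\alpha\le k-j\le6$.
\end{proof}

\begin{thm}\label{main}
Let $(X,0)\subset(\bC^4,0)$ be an isolated, non-canonical, log-canonical
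hypersurface singularity. Then exactly one of the following holds.

{\rm(i)} In suitable coordinates $X$ has a canonical weight $w$. It is one of the
95 weights, and $G(X)=\bC[x,y,z,t]/(f_w)$ with $\deg f_w=|w|$.

{\rm(ii)} $X$ has no canonical weight in any coordinates, and it has exactly one of
the nine types in the table of \ref{table}. That is, for suitable coordinates the
canonical modification is the weighted blow-up of $X\subset\bC^5$ with the listed
weights. The ring $G(X)$ is a complete intersection of the listed degrees, whose
first equation is $yt-z^2$ for type $B_i$ and $zt$ for type $C_i$.

All 95 weights and all nine types occur.
\end{thm}

\begin{proof}
By inversion of adjunction, the equation $f$ of $X$ is lc. Let $E$ be a divisor
over $X$ of discrepancy $-1$. On a suitable embedded resolution it is a component
of the intersection of the proper transform with an exceptional divisor $D$. By
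adjunction $\ord_D\in L$, and $\ord_E(h|_X)\ge\ord_D(h)$ for all $h$. So $L$ is not
empty, and $\ord_E$ dominates a minimal element. Apply Theorem \ref{least}.

If $L$ has a monomial least element, Proposition \ref{criterion} and Lemma
\ref{ninetyfive} give (i). If it has a conic least element, apply Proposition
\ref{criterion} to $X=\{\Phi=\tilde f=0\}$. By Lemma \ref{six} we obtain one of the
types $B_i$.

In case $C_i$, both minimal elements dominate the five listed weights. Replace $zt$
by $u$ as often as possible in each monomial of $f$. The weight of the resulting
monomial is the smaller of its two former weights. So we obtain $\tilde f$ of
weight at least $6$, $10$ or $12$, and Proposition \ref{criterion} applies to
$X=\{zt-u=\tilde f=0\}$.

For the nine types, $G(X)$ has embedding dimension five. By the converse in
Proposition \ref{criterion}, there is then no canonical weight. The degrees of the
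generators of $G(X)$ and the rank of its first equation distinguish the types.
Likewise $G(X)$ determines the canonical weight in (i). The 95 weights occur by
\cite{Y}, and the nine types by \S5.
\end{proof}

\begin{cor}
Conjecture \ref{RW} holds in multiplicity four, and in multiplicity three unless the
tangent cone is a triple hyperplane. In multiplicity two it fails exactly for type
$C_2$.
\end{cor}

\begin{proof}
Type $C_2$ has multiplicity two, and the other eight types have $f^{(3)}=x^3$.
\end{proof}

\begin{cor}
The rings $G(X)$ of hypersurface simple K3 singularities have exactly $101$ weight
systems: the 95 weights and those of $B_1,\dots,B_6$.
\end{cor}

\begin{proof}
Here $G(X)$ is a domain, which excludes the types $C_i$. For existence see \cite{Y}
and Example \ref{exB}.
\end{proof}

\begin{cor}
Every $X$ as in Theorem \ref{main} has the same plurigenera $\gamma_k$ as a
quasi-homogeneous simple K3 singularity with one of the 95 weights.
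\end{cor}

\begin{proof}
In each row of the table, the first degree equals one of the weights, and the two
cancel in the Hilbert series of $G(X)$. The remaining weights are $(1,1,1,3)$,
$(1,2,3,6)$, $(1,3,5,9)$, $(2,3,4,9)$, $(3,4,5,12)$, $(4,5,6,15)$, $(1,1,3,5)$ and
$(2,2,3,5)$. All are among the 95.
\end{proof}

\section{Examples of the nine types}

\begin{exmp}\label{exB}
Take $(\alpha,\beta)$ from Lemma \ref{six}. Choose $P(y,z,t)$, homogeneous of degree
$6c$, with
$$P(s_1^2,s_1s_2,s_2^2)=s_1^{6-\beta}s_2^{6-\alpha}(s_1^{2\beta}+s_2^{2\alpha}).$$
Let $X$ be defined by $(yt-z^2)^2+x^3+P$ plus a general form of large degree. Its
singularity is isolated.

The displayed polynomial has no factor of multiplicity six or more. So
$u^2+x^3+P=0$, in the space of $(x,u,s_1,s_2)$, has compound Du Val singularities
outside the origin. Its quotient $\{q=u^2+x^3+P=0\}$ is thus log-terminal outside
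the vertex. By inversion of adjunction, the blow-up of $X\subset\bC^5$ with weights
$(2c,\alpha,c,\beta,3c)$ is purely log-terminal together with its exceptional
divisor $E$. This pair is crepant over $X$. So $X$ is lc, and $E$ is its only
divisor of discrepancy $-1$. The orders of the coordinates along $E$ are the five
weights. By Proposition \ref{criterion}, $X$ is a simple K3 singularity of the
corresponding type $B_i$.
\end{exmp}

\begin{exmp}
Consider the following polynomials, with general coefficients:
\begin{align*}
&x^3+y^6+xyzt+z^2t^2+z^6+t^6,\\
&x^2+y^5+y^2z^2t^2+z^3t^3(z+t)+z^{10}+t^{10},\\
&x^3+y^4+xyzt+z^2t^2(z+t)+z^6+t^6.
\end{align*}
They are non-degenerate and define isolated singularities. The point $(1,1,1,1)$
lies on their Newton boundaries, so they are lc and not canonical
\cite[Corollary 1.7]{I}.

The first is Ishii's counterexample. It has no canonical weight, and its quartic part
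shows that it has type $C_1$.

The other two have shapes $H_1$ and $H_3$, and both weights of $C_2$, respectively
$C_3$, are essential. The only multiple roots of $\varphi$ are $z=0$ and $t=0$. By
Lemma \ref{local}, a least element $v$ would have $v(z)\ne v(t)$. For the second
polynomial this contradicts $v(z),v(t)\le1$. For the third, $v(z),v(t)\le2$ would
give $v(\m)=1$, and $\varphi$ would have a triple root, which it does not. By Theorem
\ref{least} these singularities have types $C_2$ and $C_3$.
\end{exmp}

\begin{thebibliography}{99}

\bibitem{A} F.~Ambro, {\em Quasi-log varieties}, Proc. Steklov Inst. Math.
{\bf 240} (2003), 214--233.

\bibitem{F} A.~Fujisawa, {\em The classification of 3-dimensional hypersurface purely
elliptic singularities of $(0,1)$-type}, Tsukuba J. Math. {\bf 27} (2003), 233--260.

\bibitem{II} M.-N.~Ishida and N.~Iwashita, {\em Canonical cyclic quotient
singularities of dimension three}, in: Complex Analytic Singularities, Adv. Stud.
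Pure Math. {\bf 8}, 135--151.

\bibitem{I} S.~Ishii, {\em The canonical modifications by weighted blow-ups},
arXiv:alg-geom/9601017 (1996).

\bibitem{IT} S.~Ishii and M.~Tomari, {\em Hypersurface non-rational singularities
which look canonical from their Newton boundaries}, Math. Z. {\bf 237} (2001),
125--147.

\bibitem{Kan} N.~Kanesaka, {\em Explicit structures of three-dimensional hypersurface
purely elliptic singularities of type $(0,1)$}, Tsukuba J. Math. {\bf 25} (2001),
47--73.

\bibitem{Kaw} M.~Kawakita, {\em Inversion of adjunction on log canonicity}, Invent.
Math. {\bf 167} (2007), 129--133.

\bibitem{K} J.~Koll\'ar, {\em Singularities of the minimal model program}, Cambridge
Tracts in Math. {\bf 200}, Cambridge Univ. Press (2013).

\bibitem{R} M.~Reid, {\em Canonical 3-folds}, Journ\'ees de G\'eom\'etrie
Alg\'ebrique d'Angers, Sijthoff and Noordhoff (1980), 273--310.

\bibitem{T1} M.~Tomari, {\em The canonical filtration of higher dimensional purely
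elliptic singularity of a special type}, Invent. Math. {\bf 104} (1991), 497--520.

\bibitem{T2} M.~Tomari, {\em Multiplicity of filtered rings and simple K3
singularities of multiplicity two}, Publ. RIMS {\bf 38} (2002), 693--724.

\bibitem{V} A.~N.~Varchenko, {\em Newton polyhedra and estimation of oscillating
integrals}, Funct. Anal. Appl. {\bf 10} (1976), 175--196.

\bibitem{Y} T.~Yonemura, {\em Hypersurface simple K3 singularities}, T\^ohoku Math. J.
{\bf 42} (1990), 351--380.

\end{thebibliography}
\end{document}
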